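# T-Duality and Renormalization Flows to All Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the bosonic sigma model on a generic background with an abelian isometry, we construct local covariant corrections to the Buscher rules which make T-duality commute with the renormalization group flow, up to a gauge transformation, to all orders in $\alpha'$. The corrected map is unique and involutive up to gauge transformations. We give it explicitly through three loops for block diagonal metrics with an arbitrary base. At that order the base metric is corrected. As a consequence, the exact covariance of the Weyl anomaly coefficients found at one and two loops does not persist.

## 1. Introduction

A duality identifies points in the space of couplings of a field theory, and the renormalization group (RG) moves along curves in that space. If the identification is to hold in the quantum theory, it must carry RG trajectories into RG trajectories. For the T-duality of two-dimensional sigma models this is not automatic. Buscher's rules [2] come from manipulating an unrenormalized path integral, and they fail at two loops unless they are corrected [3].

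Haagensen showed that the uncorrected rules are compatible with the one-loop flow [4]. Haagensen and Olsen [1] wrote the requirement as $[T,R]=0$, with $T$ the duality map and $R$ the motion generated by the Weyl anomaly coefficients. They verified it at two loops for block diagonal metrics without torsion, and left open generic backgrounds and higher orders.

The two-loop case is now well understood. Further backgrounds were treated in [5,7], the generic two-loop map was found in [6], and manifestly covariant two-loop beta functions are given in [8,9]. Beyond two loops, the only explicit result on the flows known to us is that of Jack and Parsons [10]. It concerns three loops, for torsionless backgrounds depending on a single coordinate.

More is known about the string effective action, whose invariance has been worked out through order $\alpha'^3$ [11], and about its solutions, for which string field theory gives an all-orders argument [12]. As stressed in [1], invariance of the action does not by itself give covariance of the flow. Balog et al. [13] gave a formal all-orders argument for the bare couplings, assuming the validity of the gauging procedure. They asked whether it yields a finite map of renormalized couplings, and showed that it does at one loop.

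Here we construct such a map to all orders, for generic metric, torsion and dilaton. We do not assume any duality of the path integral or of the effective action. Three of the ideas we use are known:

- duality reverses the sign of one chiral current [12,14];
- contact terms correspond to reparametrizations of couplings [15];
- two-loop duality involves a change of scheme [16].

The new steps are to show that the sign reversal turns one renormalization scheme into another at every order, and that the resulting redefinition of couplings can be made covariant in the target.

In Section 2 we state the results. In Section 3 we obtain a finite duality map as a change of scheme, and in Section 4 we make it covariant and prove its uniqueness. Section 5 contains an independent three-loop computation, and Section 6 our conclusions. Two algebraic lemmas and the Kaluza-Klein formulas are collected in the Appendices.

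## 2. Covariant Duality Maps

The background $\Phi=(g_{\mu\nu},b_{\mu\nu},\phi)$ lives on a $(D+1)$-dimensional target with coordinates $X^\mu=(\theta,x^i)$ and does not depend on $\theta$. We write

$$
ds^2=\bar g_{ij}dx^idx^j+e^{2\sigma}(d\theta+v_idx^i)^2,\qquad b_{0i}=w_i,\qquad \bar\phi=\phi-\tfrac12\sigma . \tag{2.1}
$$

The Buscher map $T_0$ fixes $\bar g_{ij}$ and $\bar\phi$, and acts as

$$
\sigma\to-\sigma,\qquad v\leftrightarrow w,\qquad b_{ij}\to b_{ij}+w_iv_j-w_jv_i . \tag{2.2}
$$

Gauge transformations, with $\theta$-independent parameters $\epsilon=(\xi^\mu,\Lambda_\mu)$, are

$$
\delta_\epsilon\Phi=({\cal L}_\xi g,\ {\cal L}_\xi b+d\Lambda,\ \xi\cdot\partial\phi). \tag{2.3}
$$

The map $T_0$ takes them into one another, exchanging $\xi^0$ and $\Lambda_0$. Shifts of $b$ by closed two-forms on the base also count as gauge transformations. For $D\le2$ they remove $b_{ij}$ altogether, and we then omit $b_{ij}$ and $\Lambda_i$.

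By *curvatures* we mean $\bar R_{ijkl}$, $\partial_i\sigma$, $\partial_i\phi$, $e^\sigma dv$, $e^{-\sigma}dw$, the horizontal components of $H=db$, and their covariant derivatives. A variation of $\Phi$ is *covariant* if its components in an orthonormal frame with $e^{\hat0}=e^\sigma(d\theta+v)$ are $O(D)$-covariant polynomials in the curvatures. A gauge parameter is covariant if the same is true of $\xi$ and $\lambda$, where $\Lambda+i_\xi b=\lambda e^{\hat0}$. Conjugation by $T_0$ preserves covariance.

The beta functions $\beta=\mu\,d\Phi/d\mu$ are covariant, with $2\ell$ derivatives at $\ell$ loops. At one loop,

$$
\beta^g_{\mu\nu}=\alpha'\big(R_{\mu\nu}-\tfrac14H^2_{\mu\nu}\big),\qquad
\beta^b_{\mu\nu}=-\tfrac{\alpha'}2\nabla^\lambda H_{\lambda\mu\nu},\qquad
\beta^\phi=-\tfrac{\alpha'}2\nabla^2\phi-\tfrac{\alpha'}{24}H^2 . \tag{2.4}
$$

We drop the constant in $\beta^\phi$, since all our maps commute with constant shifts of $\phi$. The flow (2.4) commutes with $T_0$ up to a diffeomorphism along $\alpha'\nabla\sigma$ [4,7,13]. The Weyl anomaly coefficients $\bar\beta$ differ from $\beta$ by a gauge transformation whose vector is $\alpha'\nabla\phi$ plus terms independent of $\phi$.

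We call a map *admissible* if it has the form

$$
T=T_0\circ W,\qquad W(\Phi)=\Phi+\sum_{r\ge1}\alpha'^rX_r(\Phi), \tag{2.5}
$$

where $X_r$ is covariant, has $2r$ derivatives, and is at least quadratic in the curvatures. The last condition excludes composing $T$ with the flow itself. We also require, as is true of $\beta$, that the $g$ and $b$ components do not contain $\phi$ and that the $\phi$ component is at most linear in it. The two-loop map used in [1] is of this form.

Write $\partial_\beta T=(\delta T/\delta\Phi)\cdot\beta$. In minimal subtraction, or any scheme with the properties listed in Section 3, the following statements hold.

**i)** For every $D$ there is an admissible map $T$ such that, on all backgrounds and to all orders in $\alpha'$,

$$
\partial_\beta T=\beta\circ T+\delta_\epsilon T+(0,\omega,0), \tag{2.6}
$$

with $\epsilon$ covariant and $\omega$ a closed two-form on the base.

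**ii)** Two admissible maps which satisfy (2.6) through $\ell$ loops agree through order $\alpha'^{\ell-1}$, up to a gauge transformation with local parameters. Moreover $T^2=1$ up to such a transformation.

**iii)** In minimal subtraction, let $v=w=b=0$, with $\bar g$, $\sigma$ and $\phi$ arbitrary. Put $p=(\partial\sigma)^2$, $q=(\bar\nabla_i\bar\nabla_j\sigma)^2$ and $m=\partial\sigma\cdot\partial p$. Up to gauge transformations and terms of order $\alpha'^3$, the map is

$$
\begin{aligned}
\tilde\sigma&=-\sigma+\alpha'p+\alpha'^2\big[\tfrac14(q+p^2)-m\big],\\
\tilde{\bar g}_{ij}&=\bar g_{ij}-\tfrac32\alpha'^2\,\partial_{(i}\sigma\,\partial_{j)}p,\\
\tilde{\bar\phi}&=\bar\phi+\tfrac18\alpha'^2m .
\end{aligned} \tag{2.7}
$$

Symmetrization has weight one.

**iv)** In minimal subtraction with $D\ge2$, no admissible map satisfies the exact condition $[T,R]=0$ of [1], that is $\partial_{\bar\beta}T=\bar\beta\circ T$, through three loops.

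By i), $T$ maps RG trajectories to RG trajectories, and scale invariant backgrounds to scale invariant backgrounds. By iv), the gauge term in (2.6) cannot be removed by passing to $\bar\beta$. For a scheme obtained by a covariant redefinition of the couplings, one simply conjugates $T$ by that redefinition.

## 3. Duality as a Change of Scheme

We expand about flat space, $g=\delta+h$, and write $\psi=(h,b,\phi)$. A *local series* is a formal series in $\alpha'$ and in $\psi$ and its derivatives, with $O(D)$-invariant constant coefficients. A term has *bidegree* $(r,n)$ if it is of order $\alpha'^r$ and of degree $n$ in $\psi$.

Take the worldsheet to be a sphere with an arbitrary metric. The interaction $V_\Phi$ consists of the vertices $(h+b)_{\mu\nu}\partial X^\mu\bar\partial X^\nu$ and $R^{(2)}\phi$. Let $Z_\mu(V)[X]$ be the renormalized free-field average of $e^{-V}$ over fluctuations about an arbitrary configuration $X$, split linearly. Vertices may be given position-dependent coefficients. We use the following properties of the scheme.

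**(A)** Each graph $G$ contributes its uncontracted factors, evaluated on $X$, times a distribution $t_G$ in the positions of the vertices. This distribution depends only on the contracted legs, and total derivatives drop out.

**(B)** Wherever the vertices fall into two groups with no point in common, $t_G$ is the product of the distributions of the two subgraphs and of the propagators joining them.

**(C)** The subtractions are local and covariant on the worldsheet and respect power counting. The only scale is $\mu$, which enters through logarithms.

**(D)** Self-contractions of a vertex factor out. Their only $\mu$-dependence is the term $\alpha'\delta^{\mu\nu}\ln\mu$ in $\langle X^\mu X^\nu\rangle$.

**(E)** The flow $\hat\beta$ which keeps $Z_\mu(V_\Phi)$ fixed is $\hat\beta=\beta+\delta_{\epsilon_0}\Phi$, with $\beta$ covariant and $\epsilon_0$ a local series.

Properties (A)–(D) are standard for minimal subtraction [17], with a continuation of the worldsheet $\varepsilon$-tensor understood. Property (E) is the covariant renormalizability of the sigma model [18]. We take them as given. By (D), the part of $\hat\beta$ linear in $\psi$ is $-\frac12\alpha'\partial^2\psi$.

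We also use the finite renormalization theorem [19]. *If $Z$ and $Z'$ obey (A)–(C) and have the same propagators at separated points, then $Z'(V)=Z(F(V))$, where $F(V)$ is a formal series in $V$ consisting of local, worldsheet covariant operators of dimension two.*

We recall why this holds. Suppose $F$ has been chosen so that the two sides agree for fewer than $n$ vertices. By (B), their difference at $n$ vertices is supported where all the vertices coincide. It is therefore a local vertex, whose form is restricted by (C), and it is absorbed into $F$. No field equation for the external legs is used.

The vertices contain $\theta$ only through $j=d\theta$. By (A), we may replace $d\theta$ on the uncontracted legs by an arbitrary one-form $j$, keeping the same $t_G$. This defines $Z_\mu(V)[x,j]$, to which the theorem still applies. After integration by parts, every operator of dimension two built from $x$, $j$ and the worldsheet metric is of the form $V_\Phi$. The flow of the extended functional reduces to that of (E) when $j=d\theta$. The two flows can thus differ only by a gauge transformation of $b$, which we include in $\epsilon_0$.

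Now let

$$
\tau:\ (j_z,j_{\bar z})\to(j_z,-j_{\bar z}). \tag{3.1}
$$

On the couplings this acts as $h_{00}\to-h_{00}$, $h_{0i}\leftrightarrow b_{0i}$, which is the linearization of (2.2). Define

$$
Z^\tau_\mu(V)[x,j]=Z_\mu(\tau V)[x,\tau j]. \tag{3.2}
$$

The two signs cancel on every uncontracted leg. Hence $Z^\tau$ is obtained from $Z$ by reversing the sign of $t_G$ whenever $G$ has an odd number of mixed lines $\langle j_zj_{\bar z}\rangle$.

For any metric on the sphere, the Green function is a multiple of $\ln|z-z'|$ plus a function of $z$ plus a function of $z'$. Therefore

$$
\langle j_z(z)\,j_{\bar z}(z')\rangle=0\qquad(z\neq z'). \tag{3.3}
$$

In (B), a configuration with a mixed line joining the two groups gives zero in both schemes. Otherwise the sign of $G$ is the product of the signs of the two subgraphs. So $Z^\tau$ obeys (B), with the same propagators as $Z$. It inherits (A) and (C), because $\tau$ is proportional to the Hodge star and is thus local, covariant and scale invariant.

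It follows that $Z^\tau=Z\circ F$. Defining ${\cal T}$ by $V_{{\cal T}\Phi}=F(\tau V_\Phi)$, we obtain

$$
Z_\mu(V_{{\cal T}\Phi})[x,j]=Z_\mu(V_\Phi)[x,\tau j]. \tag{3.4}
$$

The finite map ${\cal T}$ does not depend on $\mu$. Indeed, in both schemes a change of $\mu$ is equivalent to a constant rescaling of the worldsheet metric. The couplings $\Phi$ are unaffected by this rescaling, and ${\cal T}$ is the same for all metrics.

If $\Phi(\mu)$ is a trajectory of $\hat\beta$, the right side of (3.4) is independent of $\mu$, so ${\cal T}\Phi(\mu)$ is also a trajectory. Since $Z$ determines $\Phi$ up to an exact $b_{ij}$,

$$
\partial_{\hat\beta}{\cal T}=\hat\beta\circ{\cal T}+(\text{exact two-form on the base}). \tag{3.5}
$$

We need three further properties of ${\cal T}$.

**(a)** It is a local series with $2r$ derivatives at order $\alpha'^r$, by the scaling $X\to\lambda X$, $\alpha'\to\lambda^2\alpha'$. Its dependence on $\phi$ is as required below (2.5), because a counterterm contains at most one factor of $R^{(2)}$.

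**(b)** Its linear part is $\tau$, together with a shift of $\phi$ by a constant multiple of $h_{00}$. For one vertex the two schemes differ only in the self-contraction $\langle j_zj_{\bar z}\rangle$, which is a multiple of $R^{(2)}$.

**(c)** Its bilinear part has no terms of positive order in $\alpha'$ when one argument is a constant $\phi$ or a constant $h_{00}$. A constant $\phi$ vertex has no legs. A constant $h_{00}$ vertex is joined to the other vertex by one or two $j$ lines, and the self-contractions of $x$ factor out. One line gives a term of order $\alpha'^0$. Two lines give a combination of $\nabla^2\delta(z,z')$, which integrates to zero, and $R^{(2)}\delta(z,z')$, which shifts $\phi$ at order $\alpha'^0$.

## 4. Covariance to All Orders

The map ${\cal T}$ is only a formal series about flat space, and it need not be covariant in the target. We now show that it is gauge equivalent to an admissible map. The method resembles Poincaré's treatment of nonresonant terms in normal form theory.

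We regard a term of degree $n$ as a symmetric $n$-linear expression. Let $k_a$ denote the derivative acting on its $a$-th argument, and set

$$
K=\sum_ak_a,\qquad \Delta=K^2-\sum_ak_a^2 . \tag{4.1}
$$

The linearization of (2.3) is $L\epsilon=(2\partial_{(\mu}\xi_{\nu)},\,2\partial_{[\mu}\Lambda_{\nu]},\,0)$. An expression is *pure gauge* if it equals $L\eta$ with $\eta$ local.

A fluctuation is *trivial* if it is a sum of $L\epsilon$, a constant $h_{00}$ and a constant $\phi$. An expression is *invariant* if it vanishes whenever one of its arguments is trivial. The trivial fluctuations are exactly those with vanishing linearized curvatures. An invariant expression is therefore a polynomial in the linearized curvatures, and is the leading term of a covariant one.

Appendix A proves two lemmas, both for $n\ge2$.

**Lemma 1.** *If $\Delta X$ is pure gauge, so is $X$.*

**Lemma 2.** *Let $X$ be a symmetric, $O(D)$-covariant, $n$-linear variation of $\Phi$ with $2r>0$ derivatives, whose $g$ and $b$ components do not contain $\phi$. If $X$ is pure gauge whenever one argument is trivial, then $X$ is the sum of an invariant and a pure gauge expression.*

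Let $U=T_0\circ{\cal T}$, and let $\beta^*$ be the image of $\beta$ under $T_0$. Then $\beta^*$ is covariant and agrees with $\beta$ at one loop up to a gauge transformation. By (3.5) and (E),

$$
\partial_{\hat\beta}U=\beta^*\circ U+\delta_\epsilon U \tag{4.2}
$$

for some local series $\epsilon$. This equation keeps its form if $U$ is followed by a gauge transformation whose parameter is a local series.

**The linear part.** By (b), the linear part of $U$ is the identity, apart from a possible shift $\phi\to\phi+c\sigma$. Take the $\phi$ component of (4.2) at order $\alpha'$ and at second order in a fluctuation $h_{0i}=v_i$. There $\beta^\sigma=\frac18\alpha'F_{ij}F^{ij}$ with $F=dv$, so

$$
\tfrac c8F_{ij}F^{ij}+\tfrac12\Delta X^\phi=0,
$$

where $X^\phi$ is the quadratic term of $U^\phi$.

The polarization of $F_{ij}F^{ij}$ is proportional to $(k_1\cdot k_2)(v_1\cdot v_2)-(k_1\cdot v_2)(k_2\cdot v_1)$. For $D\ge2$ this is not divisible by $\Delta=2k_1\cdot k_2$, so $c=0$. Since $c$ is fixed by a $\theta$ self-contraction, it does not depend on $D$. The linear part of $U$ is thus the identity.

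**The induction.** For a map $W$ as in (2.5) and a covariant parameter $\epsilon_c$, define the covariant defect

$$
Y=\partial_\beta W-\beta^*\circ W-\delta_{\epsilon_c}W . \tag{4.3}
$$

Since $W$ commutes with gauge transformations, subtracting (4.3) from (4.2) gives

$$
\partial_{\hat\beta}(U-W)-(\beta^*\circ U-\beta^*\circ W)+Y=\delta_\epsilon U-\delta_{\epsilon'}W,\qquad \epsilon'=\epsilon_c+\epsilon_0 . \tag{4.4}
$$

Order the bidegrees first by $r$ and then by $n$. The hypothesis at stage $(r,n)$ has two parts:

- $U-W$ has no terms before $(r,n)$;
- the $\xi^\mu$ and $\Lambda_0$ components of $\rho=\epsilon-\epsilon'$ have no terms before $(r+1,n)$.

We start at $(0,1)$ with $W=1$, choosing $\epsilon_c$ so that $Y$ vanishes at one loop.

Under the hypothesis, (4.4) shows that all terms of $Y$ before $(r+1,n)$ are exact two-forms on the base. Let $X$ be the $(r,n)$ term of $U-W$, and let $Y_n$ be the $(r+1,n)$ term of $Y$. At bidegree $(r+1,n)$ only the linear one-loop flow acts on $X$. It contributes $-\frac12\sum_ak_a^2X$ to the first term of (4.4), and $\frac12K^2X$ plus a pure gauge term to the second. Thus

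$$
\tfrac12\Delta X+Y_n=\text{pure gauge}. \tag{4.5}
$$

Now $Y$ transforms as a tensor under (2.3) and under rescalings of $\theta$, and it is unchanged by shifts of $\phi$. This expresses the value of $Y_n$ on a trivial argument as a Lie derivative and a variation of the preceding term $Y_{n-1}$. That term is an exact two-form on the base, and hence so is the value of $Y_n$ on a trivial argument.

We next remove $X$. There are three cases.

1. If $n=1$, then $X=0$. All the modifications of $U$ and $W$ made below have degree at least two, so this remains true at every stage.

2. If $r=0$ and $n\ge2$, then $Y_n=0$ and Lemma 1 makes $X$ pure gauge. Since $X$ has no derivatives, it vanishes. This identifies the leading order of ${\cal T}$ with the Buscher map.

3. If $r\ge1$ and $n\ge2$, insert a trivial argument in (4.5). For an argument $L\epsilon$, Lemma 1 shows that $X$ becomes pure gauge. For a constant argument, $\Delta$ reduces to the corresponding polynomial for the other $n-1$ arguments, and Lemma 1 applies again if $n\ge3$. If $n=2$ we use (c) instead, since no earlier stage has altered the $(r,2)$ term.

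In the third case Lemma 2 gives $X=X_{\rm inv}+L\eta$. We remove $L\eta$ by a gauge transformation of $U$, and add a covariant completion of $X_{\rm inv}$ to $W$. This changes $\rho$ and $Y$ only at bidegree $(r+1,n)$ and later.

With $X$ removed, (4.4) gives $Y_n=L\rho_n$. All components of $Y_n$ other than $b_{ij}$ are invariant, and they determine the components $\xi^\mu$ and $\Lambda_0$ of $\rho_n$ uniquely. These are therefore invariant too, and we add covariant completions of them to $\epsilon_c$. The hypothesis now holds at stage $(r,n+1)$.

Every argument of an invariant expression carries at least one derivative. At each order in $\alpha'$, therefore, $W$ and $\epsilon_c$ receive only finitely many terms. The gauge transformations of $U$ converge as formal series, and we may pass to stage $(r+1,1)$. The required dependence on $\phi$ is preserved throughout, because all gauge parameters are read off from the $g$ and $b$ components.

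In the end all components of $Y$ vanish except $Y^b_{ij}$, which is closed. These are polynomial identities in the curvatures, so far established as series about flat space. At any point of any background one can arrange $\psi=0$ by a linear change of adapted coordinates and constant shifts of $b$ and $\phi$. The identities are then polynomial in the derivatives of $\psi$, so they hold on every background. Applying $T_0$ to (4.3) gives (2.6) for $T=T_0\circ W$. This proves i).

**Uniqueness.** Let $T_0\circ W$ and $T_0\circ W'$ both satisfy (2.6) through $\ell$ loops. Run the induction with $U=W'$, keeping $W$ fixed. The linear parts agree. For $D\ge3$ a closed local two-form is exact, so (4.5) reads $\Delta X=$ pure gauge for all $r\le\ell-1$. By Lemma 1, each $X$ is removed by a gauge transformation.

The map $T^{-1}=T_0\circ(T_0W^{-1}T_0)$ is admissible and also satisfies (2.6), so it is gauge equivalent to $T$. This proves ii).

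The uniqueness argument applies equally when the arguments are restricted to $v=w=b=0$. This class is preserved by $\beta$, and here one may take $\epsilon_0$ to be the linear de Donder vector on the base.

## 5. Covariance at Three-Loop Order

We now take the backgrounds of [1], with $v=w=b=0$, and compute the map directly from the beta functions. The existence proof is not used, so the computation is also a test of it.

We set $\alpha'=1$ and drop the bars on base tensors. Let $u_i=\partial_i\sigma$, $p_i=\partial_ip$, $q_i=\partial_iq$, and

$$
\begin{gathered}
S_{ij}=\nabla_iu_j,\qquad Q_{ij}=S_{ij}+u_iu_j,\qquad C_{ij}=u_{(i}p_{j)},\qquad \Pi_{ij}=S_{k(i}\nabla_{j)}p^k,\\
P_{ij}=R_{iklm}R_j{}^{klm},\qquad (R\circ X)_{ij}=R_{ikjl}X^{kl},\qquad J=R\circ(uu).
\end{gathered}
$$

A dot between tensors denotes full contraction. After adding the diffeomorphism along $u/2$, the flow is

$$
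\begin{aligned}
\dot\sigma&=-\tfrac12\nabla^2\sigma+\tfrac12{\rm tr}\,Q^2+\tfrac12\beta^{(3)}_{\hat0\hat0},\\
\dot g_{ij}&=R_{ij}-u_iu_j+\tfrac12P_{ij}+Q^2_{ij}+\beta^{(3)}_{ij},\\
\dot{\bar\phi}&=-\tfrac12\nabla^2\bar\phi+\tfrac1{16}{\rm tr}\,P+\beta^{(3)}_{\bar\phi},
\end{aligned} \tag{5.1}
$$

with the three-loop terms given in Appendix B. We look for variables in which the first equation is odd, and the other two are even, under reflection of the scalar.

Let ${\cal D}=\partial_t+\frac12\nabla^2$, with $\partial_t$ the one-loop part of (5.1). On symmetric tensors let ${\cal D}_L=\partial_t+\frac12\Delta_L$, where $\Delta_LX=\nabla^2X+2R\circ X-\{{\rm Ric},X\}$. Appendix B derives

$$
\begin{aligned}
{\cal D}p&=p^2+q,\\
{\cal D}p^2&=2p^3+2pq+|\partial p|^2,\\
{\cal D}q&=2pq-2S\cdot R\circ S+\tfrac12|\partial p|^2+|\nabla S|^2,\\
{\cal D}m&=3pm+2u\cdot\partial q+2\,{\rm tr}\,S^3+2J\cdot S,\\
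{\cal D}_LC_{ij}&=2pC_{ij}+u_{(i}q_{j)}+\Pi_{ij}+(R\circ C)_{ij}.
\end{aligned} \tag{5.2}
$$

Put $s=\sigma-\frac12p$. Since ${\rm tr}\,Q^2=q+m+p^2$ and $Q^2=S^2+C+p\,uu$, through three loops

$$
\begin{aligned}
\dot s&=-\tfrac12\nabla^2s+\tfrac12m+\tfrac12\beta^{(3)}_{\hat0\hat0}-\tfrac12u\cdot\partial\,{\rm tr}\,Q^2+\tfrac14uPu+\tfrac12|Qu|^2,\\
\dot g_{ij}&=R_{ij}-\partial_is\,\partial_js+\tfrac12P_{ij}+S^2_{ij}+p\,u_iu_j+\tfrac14p_ip_j+\beta^{(3)}_{ij}.
\end{aligned} \tag{5.3}
$$

The one- and two-loop terms now have the right parity, which is the result of [1].

Rewriting the two-loop terms as functions of $s$ changes $m$ by $\frac12|\partial p|^2+u\cdot\partial m$, and changes $S^2+p\,uu$ by $\Pi+m\,uu+pC$. With (B.5)–(B.7), the three-loop terms of the wrong parity are

$$
\begin{aligned}
E^\sigma&=\tfrac18\big(|\nabla S|^2-2S\cdot R\circ S+pq-p^3\big),\\
E^g_{ij}&=\tfrac34\big[\Pi+R\circ C-(q+p^2)S\big]_{ij}+\tfrac14u_{(i}q_{j)}+\tfrac12pC_{ij},\\
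E^\phi&=-\tfrac38\big[C\cdot\nabla\nabla\bar\phi+(q+p^2)\,u\cdot\partial\bar\phi\big]-\tfrac18\big({\rm tr}\,S^3+J\cdot S+u\cdot\partial q\big)-\tfrac3{16}pm .
\end{aligned} \tag{5.4}
$$

Now pass to the variables $s+A$, $g+B$ and $\bar\phi+A'$, where $A$, $B$ and $A'$ have four derivatives. Also add to the flow the diffeomorphism along

$$
\zeta_i=\tfrac12\big(\nabla^jB_{ji}-\tfrac12\partial_i{\rm tr}\,B\big)+z_i .
$$

The first term cancels the divergence terms in the variations of $R_{ij}$ and $\nabla^2$. The unwanted terms (5.4) disappear if

$$
\begin{aligned}
E^\sigma+{\cal D}A-\tfrac12B\cdot S+z\cdot u&=0,\\
E^g_{ij}+{\cal D}_LB_{ij}+2u_{(i}\partial_{j)}A+2\nabla_{(i}z_{j)}&=0,\\
E^\phi+{\cal D}A'-\tfrac12B\cdot\nabla\nabla\bar\phi+z\cdot\partial\bar\phi&=0 .
\end{aligned} \tag{5.5}
$$

By (5.2) and $C\cdot S=\frac12|\partial p|^2$, all three equations are solved by

$$
A=-\tfrac18(q+p^2),\qquad B=-\tfrac34C,\qquad A'=\tfrac1{16}m,\qquad z=\tfrac38(q+p^2)\,u . \tag{5.6}
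$$

Duality reverses $s+A$ and fixes $g+B$ and $\bar\phi+A'$. Using $\tilde p=p-2m+\dots$, this gives

$$
\tilde\sigma=-\sigma+p-m-2A,\qquad \tilde g=g+2B,\qquad \tilde{\bar\phi}=\bar\phi+2A',
$$

which is (2.7). By uniqueness it is the restriction of the map in i), and iii) follows.

We turn to the Weyl anomaly coefficients. Suppose a map of the form (2.5), even one with terms linear in the curvatures, satisfies $[T,R]=0$ exactly through $\ell$ loops. Write $\tilde\phi={\cal K}\phi+(\text{terms independent of }\phi)$, with ${\cal K}$ a linear differential operator. The terms linear in $\phi$ in the equation for the dual base metric say that

$$
g^{ij}\partial_j\phi-\tilde g^{ij}\partial_j{\cal K}\phi
$$

is a Killing vector of $\tilde g$. For $\phi$ of compact support it must vanish. Hence $\tilde g_{ij}g^{jk}\partial_k\phi$ is a closed one-form for every $\phi$. For $D\ge2$, the terms with two derivatives of $\phi$ force $\tilde g=fg$, and those with one derivative then force $f$ to be constant. So $\tilde g=g$ through order $\alpha'^{\ell-1}$.

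This explains an observation left unexplained in [1]. The second two-loop map considered there differs from the first by a diffeomorphism along $\alpha'\partial\sigma$. It therefore changes the base metric and cannot commute exactly with $R$.

At three loops, an admissible map with $[T,R]=0$ would be gauge equivalent to (2.7) and would have $\tilde g=g$. Then $C_{ij}$ would be a diffeomorphism of the base metric. But take a flat base with $\sigma=\frac12\sum_i\lambda_ix_i^2$. Then $C_{ij}=\lambda_i\lambda_j(\lambda_i+\lambda_j)x_ix_j$, with no sum, and its linearized curvature is proportional to

$$
2\partial_1\partial_2C_{12}-\partial_1^2C_{22}-\partial_2^2C_{11}=2\lambda_1\lambda_2(\lambda_1+\lambda_2).
$$

This is nonzero in general, which proves iv).

The failure can be computed. Through three loops, the vector relating $\bar\beta$ to $\beta$ is $\nabla\phi+\frac1{64}\nabla(R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma})$ [10]. From (5.6), $\zeta=\frac38(\dot\sigma\,\partial p+\dot p\,u)$. In the new variables, $\bar\beta$ differs from the symmetric flow by a diffeomorphism whose odd part is

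$$
B\,\partial\bar\phi-\partial A'+\tfrac1{16}\partial m-\zeta=-\tfrac38\big(\partial p\;\partial_{\bar\beta}\sigma+u\;\partial_{\bar\beta}p\big).
$$

Restoring $\alpha'$, we obtain through three loops

$$
\partial_{\bar\beta}T-\bar\beta\circ T={\cal L}_\kappa T,\qquad
\kappa_i=-\tfrac34\alpha'^2\big(\partial_ip\;\partial_{\bar\beta}\sigma+\partial_i\sigma\;\partial_{\bar\beta}p\big). \tag{5.7}
$$

The vector $\kappa$ vanishes when $\bar\beta^g=0$. So (2.7) still maps Weyl invariant backgrounds to Weyl invariant backgrounds.

## 6. Conclusions

We have shown that abelian T-duality is a symmetry of the RG flow of the bosonic sigma model at every order of perturbation theory, for arbitrary metric, torsion and dilaton. The duality map is finite, local and covariant. The consistency condition determines it up to gauge transformations. Since it preserves any further commuting isometries, it may be iterated.

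The formulation of [1] needs one amendment. Exact covariance of the Weyl anomaly coefficients requires an uncorrected base metric, and this fails at three loops. Covariance up to a single gauge transformation holds at all orders.

Our results are statements about formal series in $\alpha'$, and they rest on the standard properties of renormalization listed in Section 3. They do not address momentum and winding sectors. We have shown that scale invariance is preserved at all orders, but that Weyl invariance is preserved only through three loops and for the backgrounds of Section 5. Extending (3.4) to local Weyl transformations seems the natural way to remove this restriction.

## Appendix A. Two Algebraic Lemmas

**Proof of Lemma 1.** Use $K,k_1,\dots,k_{n-1}$ as independent variables, so that $L$ depends only on $K$. As a polynomial in the first component $t$ of $k_1$, $\Delta$ has leading term $-2t^2$.

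Given $\Delta X=L\epsilon$, divide to get $\epsilon=\Delta\eta+\epsilon'$, with $\epsilon'$ of degree less than two in $t$. Then $\Delta(X-L\eta)=L\epsilon'$ has degree less than two in $t$. Hence $X=L\eta$. ∎

**Proof of Lemma 2.** This is a variant of the covariant Poincaré lemma [20], and we prove it directly. Let $G_a$ denote substitution of a general trivial fluctuation in slot $a$. These operations act on different tensor factors, and they commute with $L$ acting on the output.

*Step 1.* On polynomials in $K$, choose a linear map $\iota$ with $L\iota L=L$. Take it to be homogeneous and $O(D)$-equivariant, and to treat the $b_{ij}$ component separately from the others. Extend it to $n$-linear expressions with $k_1,\dots,k_{n-1}$ as parameters. It then commutes with $G_a$ for $a<n$.

Since $G_aX$ is pure gauge, $X'=X-L\iota X$ is annihilated by all $G_a$ with $a<n$. Exchanging the roles of slots $1$ and $n$ gives $X''$, annihilated by all $G_a$ with $a>1$. Put $\eta=\iota(X'-X'')$. Then

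$$
X'-X''=L\eta,\qquad G_a\eta=0\quad(1<a<n),\qquad LG_1G_n\eta=0 .
$$

*Step 2.* The last equation implies that $G_1G_n\eta$ has only a $\Lambda_i$ component, of the form $\partial_i\chi$ with $\chi$ local. If $n=2$ and both slots hold constants, then $G_1G_n\eta=0$, because $\eta$ contains derivatives, and we set $\chi=0$. We claim that $\chi$ vanishes in two situations:

- when the gauge parameter in slot $1$ or $n$ obeys $L\epsilon=0$;
- when a middle slot holds a trivial argument.

In both situations $\partial_i\chi=0$. So $\chi$ vanishes as soon as one of its arguments may be given compact support. This leaves two cases.

In the first, $n=2$, one slot holds a constant and the other a parameter with $L\epsilon=0$. By $O(D)$ invariance, $\chi$ is a combination of $(\partial^2)^{r-1}\partial\cdot\xi$ and $(\partial^2)^{r-1}\partial\cdot\Lambda$. The former vanishes on Killing vectors. The latter is absent, because $\partial_i\chi=0$ for every $\Lambda=df$.

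In the second, all slots hold constants. Then $\chi$ has no derivatives, which requires $r=1$. It would arise from a two-form in $X$ with two derivatives, built from $\sigma$ alone. Such a term is a sum of terms $k_a\wedge k_b$, and it vanishes by symmetry in the arguments. This proves the claim.

A linear functional of the jets of $\epsilon$ which vanishes whenever $L\epsilon=0$ factors through the jets of $L\epsilon$. Applying this in slots $1$ and $n$ gives $\chi=G_1G_n\chi'$, with $\chi'$ annihilated by the middle $G_a$. Subtract $\partial_i\chi'$ from the $\Lambda_i$ component of $\eta$. This leaves $L\eta$ unchanged and makes $G_1G_n\eta=0$.

*Step 3.* Let $\pi$ be a projection, acting in slot $1$ only, onto the kernel of $G_1$. Put $\eta'=\pi\eta$ and $\eta''=\eta-\eta'$. Then $G_1\eta'=0$. Also $G_n\eta''=0$, because $G_1$ is injective on the image of $1-\pi$. Both are annihilated by the middle $G_a$. Therefore

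$$
X'-L\eta'=X''+L\eta''
$$

is annihilated by every $G_a$, and it differs from $X$ by a pure gauge term. Finally, take the part with $2r$ derivatives and average over permutations and over $O(D)$. ∎

## Appendix B. Kaluza-Klein Reduction

For $b=0$, the beta functions in minimal subtraction are as follows, with the three-loop terms as collected in [10]:

$$
\begin{aligned}
\beta^g_{\mu\nu}={}&R_{\mu\nu}+\tfrac12P_{\mu\nu}+\tfrac18\nabla_\rho R_{\mu\sigma\kappa\lambda}\nabla^\rho R_\nu{}^{\sigma\kappa\lambda}-\tfrac1{16}\nabla_\mu R_{\rho\sigma\kappa\lambda}\nabla_\nu R^{\rho\sigma\kappa\lambda}\\
&-\tfrac12R_{\mu\rho\sigma\tau}R_{\nu\kappa\lambda}{}^\tau R^{\rho\lambda\sigma\kappa}-\tfrac38R_{\mu\rho\sigma\nu}P^{\rho\sigma},\\
\beta^\phi={}&-\tfrac12\nabla^2\phi+\tfrac1{16}P^\mu{}_\mu-\tfrac3{16}P^{\mu\nu}\nabla_\mu\nabla_\nu\phi\\
&+\tfrac1{32}R_{\mu\nu\rho\sigma}R^{\rho\sigma\kappa\lambda}R_{\kappa\lambda}{}^{\mu\nu}-\tfrac1{24}R_{\mu\nu\rho\sigma}R^{\kappa\sigma\lambda\nu}R_\kappa{}^\rho{}_\lambda{}^\mu .
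\end{aligned} \tag{B.1}
$$

Here $P_{\mu\nu}=R_{\mu\rho\sigma\tau}R_\nu{}^{\rho\sigma\tau}$, and the unit sphere has $R_{ijkl}=g_{ik}g_{jl}-g_{il}g_{jk}$.

1) *Curvature.* Besides the base components, we have

$$
\begin{gathered}
R_{i\hat0j\hat0}=-Q_{ij},\qquad \nabla_kR_{i\hat0j\hat0}=-\nabla_kQ_{ij},\qquad \nabla_{\hat0}\nabla_{\hat0}\phi=u\cdot\partial\phi,\\
\nabla_{\hat0}R_{ijk\hat0}=N_{ijk}\equiv R_{ijkl}u^l+u_jS_{ik}-u_iS_{jk}.
\end{gathered} \tag{B.2}
$$

2) *Three-loop terms.* The two cubic invariants in $\beta^\phi$ exceed their base values by $-8\,{\rm tr}\,Q^3$ and $3\,Q\cdot R\circ Q$, respectively. Omitting terms independent of $\sigma$, and using $\beta_{\bar\phi}=\beta^\phi-\frac14\beta_{\hat0\hat0}$,

$$
\begin{aligned}
\beta^{(3)}_{\hat0\hat0}={}&\tfrac14|\nabla Q|^2-\tfrac18|N|^2-\tfrac12Q\cdot R\circ Q-\tfrac54{\rm tr}\,Q^3-\tfrac38Q\cdot P,\\
\beta^{(3)}_{ij}={}&\tfrac14\nabla_kQ_{il}\nabla^kQ_j{}^l-\tfrac14\nabla_iQ\cdot\nabla_jQ+\tfrac18N_{kli}N^{kl}{}_j+\tfrac14N_{ikl}N_j{}^{kl}\\
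&+\big[-\tfrac12\{Q,R\circ Q\}-\tfrac12Q^3+\tfrac34R\circ Q^2-\tfrac34Q\,{\rm tr}\,Q^2\big]_{ij},\\
\beta^{(3)}_{\bar\phi}={}&-\tfrac38\big(Q^2\cdot\nabla\nabla\bar\phi+{\rm tr}\,Q^2\,u\cdot\partial\bar\phi\big)+\tfrac3{32}uPu\\
&-\tfrac3{16}\big(Q^2\cdot S+p\,{\rm tr}\,Q^2\big)+\tfrac1{16}{\rm tr}\,Q^3-\tfrac1{16}|\nabla Q|^2+\tfrac1{32}|N|^2 .
\end{aligned} \tag{B.3}
$$

3) *Even and odd parts.* With $y=(R\circ S)u$, we use

$$
Su=\tfrac12\partial p,\qquad u^k\nabla_iS_{jk}=\tfrac12\nabla_ip_j-S^2_{ij},\qquad S^{kl}\nabla_kS_{il}=\tfrac12q_i+y_i . \tag{B.4}
$$

The scalars decompose under $\sigma\to-\sigma$ as follows.

| scalar | even part | odd part |
|---|---|---|
| $\lvert\nabla Q\rvert^2$ | $\lvert\nabla S\rvert^2+2pq+\frac12\lvert\partial p\rvert^2$ | $2u\cdot\partial q+4J\cdot S$ |
| $\lvert N\rvert^2$ | $uPu+2pq-\frac12\lvert\partial p\rvert^2$ | $4J\cdot S$ |
| ${\rm tr}\,Q^3$ | $\frac34\lvert\partial p\rvert^2+p^3$ | ${\rm tr}\,S^3+\frac32pm$ |
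| $Q\cdot R\circ Q$ | $S\cdot R\circ S$ | $2J\cdot S$ |
| $Q^2\cdot S$ | $\frac12\lvert\partial p\rvert^2$ | ${\rm tr}\,S^3+\frac12pm$ |
| $\lvert Qu\rvert^2$ | $\frac14\lvert\partial p\rvert^2+p^3$ | $pm$ |

The odd parts of the eight tensors in $\beta^{(3)}_{ij}$ are these.

| tensor | odd part |
|---|---|
| $\nabla_kQ_{il}\nabla^kQ_j{}^l$ | $\Pi-2S^3+u_{(i}q_{j)}+2u_{(i}y_{j)}$ |
| $\nabla_iQ\cdot\nabla_jQ$ | $2\Pi-4S^3$ |
| $N_{kli}N^{kl}{}_j$ | $2\{J,S\}$ |
| $N_{ikl}N_j{}^{kl}$ | $\{J,S\}+2u_{(i}y_{j)}$ |
| $\{Q,R\circ Q\}$ | $\{J,S\}+2u_{(i}y_{j)}$ |
| $Q^3$ | $S^3+pC+\frac12m\,uu$ |
| $R\circ Q^2$ | $R\circ C$ |
| $Q\,{\rm tr}\,Q^2$ | $(q+p^2)S+m\,uu$ |

Summing, we find

$$
\beta^{(3),\rm even}_{\hat0\hat0}=\tfrac14|\nabla S|^2+\tfrac14pq-\tfrac34|\partial p|^2-\tfrac12uPu-\tfrac12S\cdot R\circ S-\tfrac54p^3, \tag{B.5}
$$

$$
\beta^{(3),\rm odd}_{ij}=\tfrac14u_{(i}q_{j)}+\big[-\tfrac14\Pi-\tfrac12pC-m\,uu+\tfrac34R\circ C-\tfrac34(q+p^2)S\big]_{ij}, \tag{B.6}
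$$

$$
\beta^{(3),\rm odd}_{\bar\phi}=E^\phi . \tag{B.7}
$$

4) *Evolution equations.* Extend ${\cal D}$ to tensors by using a frame which stays orthonormal under $\partial_tg={\rm Ric}-uu$. It then commutes with contractions, and

$$
{\cal D}(XY)=({\cal D}X)Y+X\,{\cal D}Y+\nabla_kX\,\nabla^kY .
$$

On symmetric tensors, ${\cal D}_LX={\cal D}X+R\circ X-\frac12\{uu,X\}$. Commuting derivatives and using ${\cal D}\sigma=0$ gives

$$
{\cal D}\,\partial_if=\partial_i{\cal D}f+\tfrac12u_i\,u\cdot\partial f,\qquad {\cal D}_LS=pS .
$$

In particular,

$$
{\cal D}u=\tfrac12pu,\qquad {\cal D}S=pS-R\circ S+\tfrac12C,\qquad {\cal D}p_i=2p\,p_i+q_i+\tfrac12m\,u_i .
$$

Equations (5.2) follow from these, the product rule and (B.4).
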